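# Near $n^{-1/2}$ central limit theorems for high dimensional dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive non-asymptotic Gaussian approximation bounds on hyper-rectangles for sums of $n$ dependent random vectors in $\mathbb R^p$. For $\alpha$-mixing sequences with sub-exponential coordinates, Chang, Chen and Wu (2024) obtained the rate $n^{-1/9}$ up to logarithmic factors. Under the same conditions we prove the rate $n^{-1/2}$ up to logarithmic factors, and this power of $n$ is optimal. The sequence may be non-stationary and its long-run covariance matrix may be singular. We also obtain the rate $mn^{-1/2}$ for $m$-dependent sequences, again optimal up to logarithms, and a faster rate under the physical dependence measure. The proof reduces the problem to bounds on one-dimensional projections of the sum.

## 1. Introduction

Simultaneous inference for many time series usually rests on a Gaussian approximation whose error grows only logarithmically with the dimension. Let $X_1,\dots,X_n$ be centered, dependent random vectors in $\mathbb R^p$. Put $S_{n,x}=n^{-1/2}\sum_{t=1}^nX_t$ and $\Xi=\mathrm{Cov}(S_{n,x})$, and let $G\sim N(0,\Xi)$. We study
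$$\rho_n(\mathcal A^{\rm re})=\sup_{A\in\mathcal A^{\rm re}}|\mathbb P(S_{n,x}\in A)-\mathbb P(G\in A)|,$$
where $\mathcal A^{\rm re}$ is the class of hyper-rectangles. Rates in this introduction omit logarithmic factors.

For independent data with unrestricted covariance, the rate $n^{-1/8}$ of Chernozhukov, Chetverikov and Kato (2013) was improved to $n^{-1/6}$ by the same authors (2017), to $n^{-1/4}$ by Chernozhukov et al. (2022), and to $n^{-1/3}$ by Gao and Zhang (2026). Lopes and Masini (2026) and Chernozhukov et al. (2026) recently reached $n^{-1/2}$.

Less is known under temporal dependence. For $p=1$ and geometric $\alpha$-mixing, the rate $n^{-1/2}$ goes back to Tikhomirov (1980). In high dimension, Chang, Chen and Wu (2024) obtained $n^{-1/9}$ for $\alpha$-mixing sequences, and we know of no later improvement under their conditions. For $m$-dependent data, Fang and Koike (2021) obtained $n^{-1/4}$. Bong, Kuchibhotla and Rinaldo (2023) obtained $n^{-1/2}$ under lower bounds on the eigenvalues of conditional covariance matrices. Su and Sun (2026) treat martingales under a summability condition on the correlations, with an additional error for the random quadratic variation.

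Two obstacles separate the mixing case from the independent one. First, the independent theory uses that $\Xi$ is the average of the covariance matrices of the summands. For a time series, the long-run variance in some direction can be far smaller than the instantaneous variances. Second, $\alpha$-mixing compares a past with a future. It gives no direct control of a block conditionally on both sides at once.

We overcome both obstacles and prove the rate $n^{-1/2}$ under the conditions of Chang, Chen and Wu. There are three main steps:

- a Stein-type expansion of logarithmic order that uses only one-sided mixing;
- a bound on the coefficients of this expansion, along any single direction, by the long-run variance in that direction;
- a decomposition of the derivatives of a smoothed orthant into rank-one tensors, which shows that single directions suffice.

Section 2 states the results. Section 3 proves them from two lemmas, which are proved in Section 4.

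## 2. High-dimensional central limit theorems

Throughout, $p\ge2$, $n\ge3$, $[n]=\{1,\dots,n\}$ and $L=\log(pn)$. We write $|\cdot|_q$ for the $\ell^q$-norm of a vector, and $|\nabla^rF|_1$ for the sum of the absolute values of the entries of $\nabla^rF$. Inequalities between vectors are coordinatewise. For $\gamma>0$, let $\|\xi\|_{\psi_\gamma}=\inf\{\lambda>0:\mathbb E\exp(|\xi/\lambda|^\gamma)\le2\}$.

For a centered vector $S$ and an independent Gaussian vector $G$ with the same mean and covariance, define
$$\varrho(S)=\sup_{b\in\mathbb R^p,\,v\in[0,1]}|\mathbb P(\sqrt vS+\sqrt{1-v}\,G\le b)-\mathbb P(G\le b)|,\qquad \varrho_n=\varrho(S_{n,x}).$$
Replacing $X_t$ by $(X_t^\top,-X_t^\top)^\top$ shows that every bound below also holds for $\rho_n(\mathcal A^{\rm re})$, with $2p$ in place of $p$.

### 2.1. $\alpha$-mixing sequence

Let $\mathcal F_{-\infty}^a$ and $\mathcal F_a^\infty$ be generated by $\{X_t\}_{t\le a}$ and $\{X_t\}_{t\ge a}$, and put
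$$\alpha_n(k)=\sup_a\sup\{|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|:A\in\mathcal F_{-\infty}^a,\ B\in\mathcal F_{a+k}^\infty\}.$$
The following are the conditions of Chang, Chen and Wu, except that they require $\gamma_1\ge1$.

**Condition 1** (Tails). For some $B_n\ge1$ and $\gamma_1>0$, $\|X_{t,j}\|_{\psi_{\gamma_1}}\le B_n$ for all $t,j$.

**Condition 2** (Mixing). For some $K_1>1$ and $K_2,\gamma_2>0$, $\alpha_n(k)\le K_1\exp(-K_2k^{\gamma_2})$ for all $k\ge1$.

**Condition 3** (Marginal variances). For some $K_3>0$, $\min_j\Xi_{j,j}\ge K_3$.

**Theorem 1** (Gaussian approximation under $\alpha$-mixing). *Under Conditions 1–3,*
$$\varrho_n\le \frac{C\,B_n\,L^{23/2+1/\gamma_1+1/\gamma_2}(\log n)^{9+1/\gamma_2}}{\sqrt n},$$
*where $C$ depends only on $(\gamma_1,\gamma_2,K_1,K_2,K_3)$.*

Theorem 1 follows from a bound that involves the mixing coefficient at a single lag.

**Theorem 2.** *Assume Conditions 1 and 3, and let $m\ge1$ be an integer with $\alpha_n(m)\le\exp(-27L\log n)$. Then*
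$$\varrho_n\le \frac{C\,B_n\,m\,L^{23/2+1/\gamma_1}(\log n)^{9}}{\sqrt n},$$
*where $C$ depends only on $(\gamma_1,K_3)$.*

**Remark 1** (Comparison with existing results). For $p\ge n^\kappa$ and $(\log p)^{3-\gamma_2}=o(n^{\gamma_2/3})$, Theorem 1 of Chang, Chen and Wu gives a bound of order
$$n^{-1/9}\{B_n^{2/3}(\log p)^{(1+2\gamma_2)/(3\gamma_2)}+B_n(\log p)^{7/6}\}.$$
Our bound is of smaller order whenever $\log p\le n^c$, for a sufficiently small $c=c(\gamma_1,\gamma_2)>0$. We do not obtain the optimal logarithmic factors. When $\log p$ is a larger power of $n$, their bound can be the smaller one. For independent data, the logarithmic factors of Chernozhukov et al. (2026) are much better than ours.

### 2.2. $m$-dependent sequence

Call $\{X_t\}$ $m$-dependent if $\alpha_n(m+1)=0$.

**Corollary 1.** *For an $m$-dependent sequence satisfying Conditions 1 and 3,*
$$\varrho_n\le CB_n(m+1)n^{-1/2}L^{23/2+1/\gamma_1}(\log n)^9.$$

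No eigenvalue condition is needed, in contrast to Bong, Kuchibhotla and Rinaldo (2023).

**Remark 2** (Optimality). Let $m$ divide $n$ and let $B\ge1$. Take independent $\epsilon_i\in\{-1,0,1\}$ with $\mathbb P(\epsilon_i=1)=\mathbb P(\epsilon_i=-1)=(2mB^2)^{-1}$. Let every coordinate of $X_t$ equal $B\epsilon_{\lceil t/m\rceil}$. Then $\alpha_n(m)=0$, $\Xi_{j,j}=1$, and Condition 1 holds with $B_n\asymp B$.

The coordinates of $S_{n,x}$ lie in $mBn^{-1/2}\mathbb Z$, so
$$\varrho_n\ge\tfrac12\mathbb P(0<G_1<mBn^{-1/2})\ge c\min(1,mBn^{-1/2}).$$
Hence the powers of $n$, $B_n$ and $m$ in Theorem 2 are optimal. Taking $m=1$ gives the same conclusion for $n$ and $B_n$ in Theorem 1.

### 2.3. Sequence with physical dependence

Let $X_t=f_t(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d. innovations. Let $X'_{t,\{i\}}$ be obtained by replacing $\varepsilon_{t-i}$ with an independent copy. For $\alpha,\nu>0$, put
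$$\Theta_{m,q,j}=\sum_{i\ge m}\sup_t\|X_{t,j}-X'_{t,j,\{i\}}\|_q,\qquad \Phi=\max_j\sup_{q\ge2}\sup_{m\ge0}q^{-\nu}(m+1)^\alpha\Theta_{m,q,j}.$$

**Corollary 2.** *Under Condition 3,*
$$\varrho_n\le C\,\Phi\, n^{-\alpha/(1+2\alpha)}L^{12+\nu}(\log n)^9,$$
*where $C$ depends only on $(\alpha,\nu,K_3)$.*

The corresponding exponent of $n^{-1}$ in Chang, Chen and Wu is $\alpha/\min(3+9\alpha,12+6\alpha)$, which never exceeds $1/6$. Ours is larger for every $\alpha$ and tends to $1/2$. We do not claim that it is optimal for fixed $\alpha$.

## 3. Proof of main results

We use the following standard facts.

- **(F1)** If $G$ is centered Gaussian with variances at least $\sigma^2$, then $\mathbb P(G\le b+\epsilon)-\mathbb P(G\le b)\le C\epsilon\sigma^{-1}\sqrt{\log p}$ (Nazarov, 2003; Chernozhukov, Chetverikov and Kato, 2017, Lemma A.1).
- **(F2)** If $U$ is $\mathcal F_{-\infty}^a$-measurable and $V$ is $\mathcal F_{a+m}^\infty$-measurable, then $|\mathrm{Cov}(U,V)|\le4\alpha_n(m)\|U\|_\infty\|V\|_\infty$ (Ibragimov, 1962).
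- **(F3)** Marginals of log-concave functions are log-concave (Prékopa, 1973). A real log-concave variable $Z$ satisfies $\mathrm{Var}(Z)^{1/2}\le C\,\mathbb E|Z-\mathbb EZ|$ (Borell, 1974).
- **(F4)** A law with relative entropy at most $\ell$ with respect to a standard Gaussian law can be coupled to it with mean squared distance at most $2\ell$ (Talagrand, 1996).
- **(F5)** If a polynomial of degree at most $N$ is bounded by $1$ on $[-1,1]$, its $r$-th coefficient has modulus at most $N^r/r!$ (V. A. Markov; see Rivlin, 1990).

### 3.1. Bounded summands

**Proposition 1.** *Let $\xi_1,\dots,\xi_n$ be centered with $|\xi_t|_\infty\le\delta$, and suppose that $W=\sum_t\xi_t$ has covariance $\Sigma$ with unit diagonal. If their mixing coefficient satisfies $\alpha_n(m)\le\exp(-27L\log n)$, then*
$$\varrho(W)\le Cm\delta L^{23/2}(\log n)^9.$$

In this subsection and in Section 4, constants are absolute. The unit variances force $\delta\ge1/n$, so we may assume $L\le n$. Put
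$$N=\lceil8\log n\rceil,\qquad h=300Nm\delta.$$

**Lemma 1** (Expansion). *There are homogeneous polynomials $Q_r$ on $\mathbb R^p$ of degrees $r=3,\dots,N$ with the following properties.*

*(i) If $\sup|\nabla^rF|_1\le h^{-r}$ for $1\le r\le N+1$, then*
$$\Big|\mathbb E\{W\cdot\nabla F(W)\}-\mathbb E\,\mathrm{tr}\{\Sigma\nabla^2F(W)\}-\sum_{r=3}^N\mathbb E\{Q_r(\nabla)F(W)\}\Big|\le Cn^{-7}.$$

*(ii) For every $\theta\in\mathbb R^p$,*
$$|Q_r(\theta)|\le C\frac{N^r}{r!}(h|\theta|_1)^{r-2}(\theta^\top\Sigma\theta+h^2|\theta|_1^2).$$

For $z\in\mathbb R^p$, set $z_0=0$ and $\pi_k(z)=e^{z_k}/\sum_{l=0}^pe^{z_l}$. For a vector $a=(a_0,\dots,a_p)$ of nonnegative integers with $a_0\ge1$, put $|a|=\sum_ka_k$ and $\varphi_a=\prod_{k=0}^p\pi_k^{a_k}$. With $e_k$ denoting unit vectors,
$$\partial_k\varphi_a=a_k\varphi_a-|a|\varphi_{a+e_k}\quad(k\in[p]),\qquad \sum_{k=1}^p\varphi_{a+e_k}\le\varphi_a.\tag{1}$$
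For a covariance matrix $\Gamma$ and $G_\Gamma\sim N(0,\Gamma)$, define
$$u_a^\Gamma(x)=\mathbb E\varphi_a(x+G_\Gamma),\qquad \|\theta\|_\Gamma=\max\{|\theta|_1,(\theta^\top\Gamma\theta)^{1/2}\}.$$

**Lemma 2** (Reduction to single directions). *Let $1\le r\le N$, $|a|\le2$ and $\max_k\Gamma_{k,k}\le n^2$. If $Q$ is a homogeneous polynomial of degree $r$ with $|Q(\theta)|\le\|\theta\|_\Gamma^r$ for all $\theta$, then for all $x$,*
$$|Q(\nabla)u_a^\Gamma(x)|\le(Cr^2L^3N)^r\{u_a^\Gamma(x)+(pn)^{-2}\}.$$

**Proof of Proposition 1.** Write $\varrho=\varrho(W)$ and $W_v=\sqrt vW+\sqrt{1-v}\,G$, where $G\sim N(0,\Sigma)$. The interpolation and the recursion for $\varrho$ follow Chernozhukov, Chetverikov and Kato (2013, 2017).

*Step 1: one smoothing scale.* Let $C_0L^3N^3h\le s\le1$, with $C_0$ large. Consider
$$F(x)=\sum_ac_a\varphi_a\{(x-b)/s\},\qquad |c_a|\le1,$$
where $a$ ranges over either $\{e_0\}$ or $\{e_0+e_k:k\in[p]\}$. Let $\bar F\le1$ be the same sum with all $c_a=1$. By (1) and induction,
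$$|\nabla^rF|_1\le2^r(r+1)!\,s^{-r}\le h^{-r}\qquad(r\le N+1).$$

Put $F_v(x)=\mathbb EF(\sqrt vx+\sqrt{1-v}\,G)$. Gaussian integration by parts gives
$$\frac{d}{dv}\mathbb EF(W_v)=\frac1{2v}\mathbb E\big[W\cdot\nabla F_v(W)-\mathrm{tr}\{\Sigma\nabla^2F_v(W)\}\big].$$
Apply Lemma 1(i) to $v^{-1/2}F_v$. With $t=1-v$ and $\Gamma=t\Sigma/s^2$, we get
$$\Big|\frac d{dv}\mathbb EF(W_v)\Big|\le\sum_{r=3}^N\sum_as^{-r}\,\mathbb E\big|\{Q_r(\nabla)u_a^\Gamma\}\{(\sqrt vW-b)/s\}\big|+Cv^{-1/2}n^{-7}.$$

If $\|\theta\|_\Gamma\le1$, then $\theta^\top\Sigma\theta\le\min(1,s^2/t)$. Since $h\le s\le 1$, Lemma 1(ii) yields
$$s^{-r}|Q_r(\theta)|\le C\frac{N^r}{r!}\frac{(h/s)^{r-2}}{\max(t,s^2)}.$$
Also $s\ge1/n$, so Lemma 2 applies. The resulting series satisfies
$$\sum_{r=3}^N(CrL^3N^2)^r(h/s)^{r-2}\le C'L^9N^6h/s$$
by the choice of $C_0$, and $\int_0^1dt/\max(t,s^2)\le CN$. Therefore
$$\sup_v|\mathbb EF(W_v)-\mathbb EF(G)|\le CL^9N^7\frac hs\Big\{\sup_v\mathbb E\bar F(W_v)+\frac1n\Big\}.\tag{2}$$

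*Step 2: the boundary.* Let $f_{s,b}(x)=\pi_0\{(x-b)/s\}$ and
$$\mathcal E(s)=\sup_{b,v}|\mathbb Ef_{s,b}(W_v)-\mathbb Ef_{s,b}(G)|.$$
If $\max_k(x_k-b_k)\le-2sL$, then $f_{s,b}(x)\ge1-1/n$. If $\max_k(x_k-b_k)>2sL$, then $f_{s,b}(x)\le1/n$. Together with (F1) and $s\ge1/n$, this gives
$$\varrho\le\mathcal E(s)+CsL^{3/2},\qquad \mathbb E\{f_{s,b}(1-f_{s,b})\}(W_v)\le CsL^{3/2}+2\varrho.\tag{3}$$

*Step 3: changing the scale.* Let $Y_k=1/(2g_k^2)$ for independent standard normal $g_0,\dots,g_p$, so that $\mathbb Ee^{-yY_k}=e^{-\sqrt y}$. Put $\zeta_k=\log(Y_k/Y_0)$. The variables $\log Y_k$ have exponential tails, so $\mathbb E|\zeta|_\infty\le CL$. For $c=\sum_{k=1}^pe^{z_k/2}$,
$$\mathbb E\pi_0(z+\zeta)=\mathbb E\frac{Y_0}{Y_0+\sum_{k\ge1}Y_ke^{z_k}}=\int_0^\infty\frac{e^{-\sqrt y}}{2\sqrt y}e^{-c\sqrt y}\,dy=\frac1{1+c}=\pi_0(z/2).$$
Consequently, by (1),
$$f_{2s,b}(x)-f_{s,b}(x)=-\int_0^1\mathbb E\sum_{k=1}^p\zeta_k\,\varphi_{e_0+e_k}\{(x-b)/s+\tau\zeta\}\,d\tau.$$
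For fixed $(\zeta,\tau)$, the sum is $|\zeta|_\infty$ times a function of the form in Step 1. Its $\bar F$ equals $f_{s,b'}(1-f_{s,b'})$, with $b'=b-s\tau\zeta$. Thus (2) and (3) give
$$\mathcal E(s)\le\mathcal E(2s)+CL^{10}N^7h\,(L^{3/2}+\varrho/s).$$
For $s\in(1/2,1]$, (2) gives $\mathcal E(s)\le CL^9N^7h$ directly.

Start from any $s_0$ allowed in Step 1 and sum over the $O(N)$ dyadic scales between $s_0$ and $1$. Using (3) once more,
$$\varrho\le CL^{23/2}N^8h+Cs_0L^{3/2}+C_1L^{10}N^7h\,\varrho/s_0,$$
where we may take $C_1\ge C_0$. Choose $s_0=2C_1L^{10}N^7h$. If $s_0>1$, the proposition is trivial. Otherwise the last term is $\varrho/2$, and $\varrho\le CL^{23/2}N^8h$. $\square$

### 3.2. Proofs of Theorems 1 and 2 and Corollary 1

We first record a perturbation bound. Let $(S,\hat S)$ be centered with $\mathrm{Var}(S_j)\ge K_3$, and let $(G,\hat G)$ be an independent centered Gaussian pair with the same joint covariance. Suppose each of $|S-\hat S|_\infty$ and $|G-\hat G|_\infty$ exceeds $\epsilon$ with probability at most $\eta$. Shifting the thresholds and applying (F1) to $G$ gives
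$$\varrho(S)\le\varrho(\hat S)+C\epsilon\sqrt{\log p}+3\eta.\tag{4}$$

For Theorem 2, we may assume that $B_n\le\sqrt n$ and that $n$ exceeds a constant. Put $T=B_n(24L)^{1/\gamma_1}$. Let $\hat X_{t,j}$ be the centered version of $X_{t,j}I(|X_{t,j}|\le T)$, and let $\hat S=n^{-1/2}\sum_t\hat X_t$.

Since $\mathbb P(|X_{t,j}|>T)\le2(pn)^{-24}$, Hölder's inequality gives $\|X_{t,j}-\hat X_{t,j}\|_2\le CB_n(pn)^{-6}$. Hence each coordinate of $S_{n,x}-\hat S$ has $L^2$-norm at most $C(pn)^{-5}$. It follows that $\mathrm{Var}(\hat S_j)\ge K_3/4$, and that (4) applies with $\epsilon=1/n$ and $\eta=C/n$.

Rescale the coordinates of $\hat S$ to unit variance. Proposition 1 with $\delta=4T/\sqrt{K_3n}$ now proves Theorem 2.

Theorem 1 follows with $m=\lceil\{(27L\log n+\log K_1)/K_2\}^{1/\gamma_2}\rceil$. Corollary 1 follows by using the lag $m+1$. $\square$

### 3.3. Proof of Corollary 2

Let $m=\lceil n^{1/(1+2\alpha)}\rceil$ and $X_t^{(m)}=\mathbb E(X_t\mid\varepsilon_t,\dots,\varepsilon_{t-m})$. Lemma 8 of Chang, Chen and Wu (2024), applied to an interval $I$, states that for $q\ge2$,
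$$\Big\|\sum_{t\in I}X_{t,j}^{(m)}\Big\|_q\le\sqrt{q|I|}\,\Theta_{0,q,j},\qquad\Big\|\sum_{t\in I}(X_{t,j}-X_{t,j}^{(m)})\Big\|_q\le\sqrt{q|I|}\,\Theta_{m+1,q,j}.$$
Let $\hat S=n^{-1/2}\sum_tX_t^{(m)}$. Condition 3 forces $\Phi\ge c>0$. We may assume that $\Phi m^{-\alpha}$ is small, and then $\mathrm{Var}(\hat S_j)\ge K_3/4$.

Taking $q=2L$ shows that (4) applies with $\epsilon=C\Phi m^{-\alpha}L^{1/2+\nu}$ and $\eta=1/n$.

Grouping the terms into blocks of length $m$ writes $\hat S$ as the normalized sum of $\lceil n/m\rceil$ vectors that are $1$-dependent. They satisfy Condition 1 with $1/\gamma_1=1/2+\nu$ and $B_n=C\Phi$. Corollary 1 gives $\varrho(\hat S)\le C\Phi(m/n)^{1/2}L^{12+\nu}(\log n)^9$, and the result follows. $\square$

## 4. Proofs of the lemmas used in Section 3.1

### 4.1. Decoupling

This subsection uses only centering, boundedness and mixing, and not the unit variances. A prime denotes a copy that is independent of everything else. Put
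$$\alpha=\alpha_n(m),\qquad\eta_j=4^{-j}+\alpha(4ep)^j.$$
Then $\eta_{j-i}\le4^i\eta_j$. Since $\alpha\le e^{-3NL}$, we also have $\eta_N\le2n^{-11}$.

Let $\mathcal H_j$ be the class of $C^j$ functions with $\sup|\nabla^rF|_1\le h^{-r}$ for $0\le r\le j$. Write $\Delta_yF=F(\cdot+y)-F$. If $|y|_\infty\le h/100$, then $\Delta_y$ maps $\mathcal H_j$ into $100^{-1}\mathcal H_{j-1}$. This applies whenever $y$ is a sum of at most $3Nm$ of the $\xi_t$.

Let $F$ be an $\mathcal F_{-\infty}^a$-measurable random element of $\mathcal H_j$, with $j\ge1$. Let $Y$ be $\mathcal F_{a+m}^\infty$-measurable with $|Y|_\infty\le jh/100$. Expand $F$ at zero to order $j-1$, and apply (F2) to each monomial. This gives
$$|\mathbb EF(Y)-\mathbb EF(Y')|\le2(e/100)^j+4\alpha(ep)^j\le4^{1-j}\eta_j.\tag{5}$$
The same argument gives the same bound for $\mathbb E\{\zeta\cdot\nabla F(Y)\}-\mathbb E\{\zeta'\cdot\nabla F(Y')\}$. Here $(\zeta,Y)$ is $\mathcal F_{a+m}^\infty$-measurable, $|\zeta|_\infty\le h$, and the derivative bounds on $F$ hold for the orders $1,\dots,j+1$.

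The next lemma extends (5) to long sums. The iterated differences in its proof are the device of Tikhomirov (1980).

**Lemma 3.** *Let $0\le j\le N$, and let $F$ be an $\mathcal F_{-\infty}^a$-measurable random element of $\mathcal H_j$. Let $I\subset[a+m,\infty)$ be an interval of at most $k$ indices, and put $S_I=\sum_{t\in I}\xi_t$. Then*
$$|\mathbb EF(S_I)-\mathbb EF(S_I')|\le Ck^3\eta_j.$$

**Proof.** Let $D(k)$ be the best constant in place of $Ck^3$, uniformly in $j,a,I,F$. Then $D(0)=0$. The case $j=0$ is trivial, so let $j\ge1$.

Choose a median $c$ of $I$. Put $R_0=S_I$, and for $i\ge1$ put
$$R_i=\sum_{t\in I,\,|t-c|>im}\xi_t=A_i+B_i,\qquad Z_i=R_{i-1}-R_i,$$
where $A_i$ and $B_i$ are the parts to the left and right of $c$. Each has at most $k/2$ terms. Repeated use of $R_{i-1}=R_i+Z_i$ gives
$$F(S_I)=\sum_{i=0}^{j-1}\Delta_{Z_1}\cdots\Delta_{Z_i}F(A_{i+1}+B_{i+1})+\Delta_{Z_1}\cdots\Delta_{Z_j}F(R_j).$$
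The last term is at most $100^{-j}$ in absolute value.

In the $i$-th term, the groups $A_{i+1}$, $(Z_1,\dots,Z_i)$ and $B_{i+1}$ are separated by gaps of at least $m$. Replace them by independent copies, from right to left. Each replacement conditions only on the past.

- Replacing $B_{i+1}$ costs at most $100^{-i}D(\lfloor k/2\rfloor)\eta_{j-i}$.
- Replacing $(Z_1,\dots,Z_i)$ costs at most $2^i4^{1-j}\eta_j$. To see this, expand the differences into $2^i$ values of $F$ and use (5).
- Replacing $A_{i+1}$ costs at most $100^{-i}D(\lfloor k/2\rfloor)\eta_{j-i}$.

After these replacements, the expectation depends on $F$ only through the deterministic function $x\mapsto\mathbb EF(x)$. Applying the same steps to this function approximates $\mathbb EF(S_I')$ by the same expression. Since $4\sum_i(4/100)^i\le5$, we obtain $D(k)\le5D(\lfloor k/2\rfloor)+C$. Hence $D(k)\le Ck^3$. $\square$

### 4.2. Proof of Lemma 1

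Expansions of this type for independent sums appear in Barbour (1986). Part (ii) is close in spirit to the bounds on cumulants in terms of the variance due to Michelen and Sahasrabudhe (2019).

*Part (i).* Fix $c\in[n]$. Define $R_j$ and $Z_j$ as above, with $I=[n]$ and center $c$. A *term of level $j$* is an expression
$$\pm\mathbb E\{\zeta\cdot\Delta_{y_1}\cdots\Delta_{y_j}\nabla F(R_j)\},\qquad|\zeta|_\infty\le\delta,\quad|y_i|_\infty\le h/100,$$
where $(\zeta,y_1,\dots,y_j)$ is a function of $\{\xi_t:|t-c|\le jm\}$ and of auxiliary independent variables. In particular, $\mathbb E\{\xi_c\cdot\nabla F(W)\}$ has level zero.

Abbreviate the product of differences by $\Delta_y$. For $j<N$,
$$\mathbb E\{\zeta\cdot\Delta_y\nabla F(R_j)\}=\mathbb E\{\zeta\cdot\Delta_y\nabla F(R_{j+1})\}+\mathbb E\{\zeta\cdot\Delta_y\Delta_{Z_{j+1}}\nabla F(R_{j+1})\}.$$
In the first term on the right we replace $(\zeta,y)$ by $(\zeta',y')$, in three moves. First decouple the right part of $R_{j+1}$ by Lemma 3. Then decouple $(\zeta,y)$ by (5). Finally restore the right part by Lemma 3. The total error is at most
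$$Cn^3100^{-j}\eta_{N-j}+2^j4^{1-N}\eta_N.$$
The resulting term equals
$$\mathbb E\{\zeta'\cdot\Delta_{y'}\nabla F(W)\}-\mathbb E\{\zeta'\cdot\Delta_{y'}\Delta_{W-R_{j+1}}\nabla F(R_{j+1})\}.$$

Thus each term of level $j$ produces one *terminal* term, evaluated at $W$, and two terms of level $j+1$. There are $2^j$ terms of level $j$, and those of level $N$ total at most $50^{-N}$. Summing the errors shows that $\mathbb E\{\xi_c\cdot\nabla F(W)\}$ is within $Cn^3\eta_N$ of the sum of the terminal terms.

This sum is a signed mixture of the values $\mathbb E\{\zeta\cdot\nabla F(W+y)\}$, with $\zeta$ and $y$ fixed. The total weight is at most $4^N$, and $|y|_\infty\le Nh/100$. Taylor expansion in $y$ to order $N-1$ has error at most $(4e/100)^N\delta/h$. We obtain a polynomial $P_c$ of degree at most $N$, independent of $F$, such that
$$|\mathbb E\{\xi_c\cdot\nabla F(W)\}-\mathbb E\{P_c(\nabla)F(W)\}|\le Cn^{-8}.\tag{6}$$

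The construction has three further properties.

- **(a)** $P_c$ depends only on the law of $\{\xi_t:|t-c|\le Nm\}$.
- **(b)** $|P_c(\mathrm i\theta)|\le2\delta/h$ when $|\theta|_1\le1/h$. Indeed, the terminal operators multiply $e^{\mathrm i\theta\cdot x}$ by at most $(\delta/h)\sum_j50^{-j}$ in modulus, and the Taylor error is as above.
- **(c)** $P_c$ has no terms of degree below two, and its quadratic part is $\sum_{|t-c|\le m}\mathbb E\{(\theta\cdot\xi_c)(\theta\cdot\xi_t)\}$. This follows by inspecting levels zero and one and using $\mathbb E\xi_c=0$.

Let $Q=\sum_cP_c$, with homogeneous parts $Q_r$. By (c) and (F2), the matrix of $Q_2$ differs entrywise from $\Sigma$ by at most $4n^2\delta^2\alpha$. Summing (6) over $c$ proves (i).

*Part (ii).* By homogeneity, assume $|\theta|_1=1$. Partition $[n]$ from left to right into intervals. End each interval $I$ as soon as $U_I=\sum_{t\in I}\theta\cdot\xi_t$ has variance at least $h^2/4$. Let $J$ be the number of intervals. Every $U_I$ has variance at most $(h/2+\delta)^2\le h^2/3$.

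Covariances across a boundary at lags below $m$ contribute at most $m^2\delta^2$ in absolute value per boundary. All larger lags together contribute at most $4n^2\delta^2\alpha$. Hence
$$\theta^\top\Sigma\theta\ge(J-1)(h^2/4-m^2\delta^2)-4n^2\delta^2\alpha,$$
and so $J\le C(1+h^{-2}\theta^\top\Sigma\theta)$.

Let $Q^I=\sum_{c\in I}P_c^I$ be the polynomial constructed from the sequence that equals $\xi_t$ on $I$ and zero elsewhere. For real $|z|\le1/h$, apply (6) to the real and imaginary parts of $e^{\mathrm iz\theta\cdot x}$:
$$\big|\mathrm iz\,\mathbb E(U_Ie^{\mathrm izU_I})-Q^I(\mathrm iz\theta)\,\mathbb Ee^{\mathrm izU_I}\big|\le Cn^{-7}.$$
The variance bound gives $|\mathbb Ee^{\mathrm izU_I}-1|\le1/6$ and $|z\,\mathbb E(U_Ie^{\mathrm izU_I})|\le1/3$. Therefore $|Q^I(\mathrm iz\theta)|\le C$.

By (a), $P_c^I=P_c$ for all but at most $2Nm$ indices $c\in I$. By (b), these exceptions contribute at most $8Nm\delta/h\le1$ for each interval. Thus
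$$\sup_{|z|\le1/h}|Q(\mathrm iz\theta)|\le CJ\le C(1+h^{-2}\theta^\top\Sigma\theta).$$
Now (F5) gives $|Q_r(\theta)|\le C(N^r/r!)\,h^r(1+h^{-2}\theta^\top\Sigma\theta)$, which is (ii). $\square$

### 4.3. Dilations of a polyhedron of small measure

The next proof uses the decomposition of space into normal cones, as in Nazarov (2003). It also uses the identity between the divergence of a projection and the dimension of a face, as in Meyer and Woodroofe (2000). Let $g\sim N(0,I_p)$.

**Lemma 4.** *Let $\mathcal P$ be an intersection of at most $q\ge3$ closed half-spaces, with $\mathbb P(g\in\mathcal P)\ge e^{-\ell}$ for some $\ell\ge1$. If $|w|_2^2\le\ell$, $\sigma=1+1/\log q$ and $0<\epsilon\le1$, then*
$$\mathbb P\{\mathrm{dist}(w+\sigma g,\mathcal P)\le\epsilon\}\ge\exp\{-C\ell\log q\,\log(e\ell/\epsilon)\}.$$

**Proof.** Let $\Pi$ be the Euclidean projection onto $\mathcal P$, and put $R(y)=y-\Pi(y)$. Let $E(y)$ be the normal space of the face that contains $\Pi(y)$ in its relative interior, and put $\kappa(y)=\dim E(y)$. The map $R$ is Lipschitz and piecewise affine, and $R(y)\in E(y)$. Almost everywhere, its derivative is the orthogonal projection $P_{E(y)}$.

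There are at most $q^k$ possible spaces $E$ of dimension $k$. For each of them, $\mathbb E\exp(|P_Eg|_2^2/4)=2^{k/2}$. Hence, for any random choice of $E$ among these spaces,
$$\mathbb E\exp(|P_Eg|_2^2/4-3\kappa\log q)\le\sum_{k\ge0}(\sqrt2/q^2)^k\le2.$$
By Jensen's inequality,
$$\mathbb E|P_Eg|_2^2\le12\log q\cdot\mathbb E\kappa+3.\tag{7}$$

For $1\le\lambda\le\sigma$, evaluate $R$, $E$ and $\kappa$ at $w+\lambda g$, and put $D(\lambda)=\mathbb E|R|_2^2$. Gaussian integration by parts gives
$$D'(\lambda)=2\mathbb E(g\cdot R)=2\lambda\,\mathbb E\kappa.$$
Since $R\in E$, the Cauchy–Schwarz inequality and (7) yield
$$(\mathbb E\kappa)^2\le D(\lambda)(12\log q\cdot\mathbb E\kappa+3).$$
Therefore $\mathbb E\kappa\le13D(\lambda)\log q+1$. Applying (F4) to the law of $g$ conditioned on $\mathcal P$ gives $D(1)\le6\ell$. Gronwall's inequality then gives $D(\sigma)\le C\ell$.

By Markov's inequality, the following hold at $\lambda=\sigma$ on an event of probability at least $1/2$:
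$$|R|_2^2\le C\ell,\qquad\kappa\le C\ell\log q,\qquad|P_Eg|_2^2\le C\ell(\log q)^2.$$

Put $\beta=\epsilon/\sqrt{C\ell}\le1$. The map $y\mapsto\Pi(y)+\beta R(y)$ preserves $\Pi(y)$ and multiplies $R(y)$ by $\beta$. It is therefore injective, and its Jacobian is $\beta^\kappa$. In terms of $g$, it is the map $g\mapsto\tilde g=g-(1-\beta)R/\sigma$. On the event above, $\mathrm{dist}(w+\sigma\tilde g,\mathcal P)\le\epsilon$ and
$$|\tilde g|_2^2\le|g|_2^2+2|R|_2|P_Eg|_2+|R|_2^2\le|g|_2^2+C\ell\log q.$$
A change of variables bounds the required probability below by $\tfrac12\beta^{C\ell\log q}e^{-C\ell\log q}$. $\square$

### 4.4. Decomposition of the gradient

Gao and Zhang (2026) and Lopes and Masini (2026) control traces of logarithmic Hessians after summing over the facets of a polyhedron. We need such a bound for each $u_a^\Gamma$ separately, even when its value is very small. Lemma 4 supplies it.

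**Lemma 5.** *Let $|a|\le K$, $\ell\ge KL$, $(2K)^{-1}\le\tau<1$ and $\max_k\Gamma_{k,k}\le n^2$. Fix $x$, let $G_1\sim N(0,\tau\Gamma)$, and put $M=K\ell+\ell L^2\log(\ell n)$. There are vectors $\theta_1,\dots,\theta_p$ and a matrix $H$ such that, for every $y$,*
$$\nabla u_a^\Gamma(y)=\sum_{k=1}^p\theta_k\{a_ku_a^\Gamma(y)-|a|u_{a+e_k}^\Gamma(y)\}+\tau^{-1}\mathbb E\{HG_1\,u_a^{(1-\tau)\Gamma}(y+G_1)\},\tag{8}$$
*and*
$$\begin{aligned}&\sum_{k=1}^p\|\theta_k\|_\Gamma\{a_ku_a^\Gamma(x)+|a|u_{a+e_k}^\Gamma(x)\}+\tau^{-1}\mathbb E\{\|HG_1\|_\Gamma\,u_a^{(1-\tau)\Gamma}(x+G_1)\}\\&\qquad\le CKM\,u_a^\Gamma(x)+2Kne^{-\ell}.\end{aligned}\tag{9}$$
*If every $u$ on the left of (9) is replaced by $1$, that side is at most $CK^2pn$.*

**Proof.** Write $u=u_a^\Gamma$. For any matrix $H$, identity (8) holds with $\theta_k=e_k-H\Gamma e_k$. This follows from $\nabla u=(I-H\Gamma)\nabla u+H\Gamma\nabla u$, by using (1) in the first term and Gaussian integration by parts in the second.

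If $u(x)<e^{-\ell}$, take $H=0$. Both bounds follow from $\|e_k\|_\Gamma\le n$ and (1). From now on assume $u(x)\ge e^{-\ell}$, and take $H=-\nabla^2\log u(x)$.

*Step 1: the tilted law.* Put $A=\Gamma^{1/2}$, $Z=x+Ag$ and $V=-\log\varphi_a$. The function $V$ is nonnegative and convex. Let $\mu$ be the law of $g$ tilted by $e^{-V(Z)}/u(x)$. The relative entropy of $\mu$ plus $\mathbb E_\mu V(Z)$ equals $-\log u(x)$, so each is at most $\ell$.

Put $\bar g=\mathbb E_\mu g$, $\bar z=x+A\bar g$ and $\bar\pi_k=\mathbb E_\mu\pi_k(Z)$. By (F4), $|\bar g|_2^2\le2\ell$. Define
$$V_0(z)=\sum_{k=0}^pa_k\Big(\max_{0\le l\le p}z_l-z_k\Big),\qquad r_k=\max_{0\le l\le p}\bar z_l-\bar z_k.$$
The function $V_0$ is a maximum of $p+1$ linear functions and is $2K$-Lipschitz for $|\cdot|_\infty$. Since $a_0\ge1$,
$$0\le\max_{0\le l\le p}z_l\le V_0(z)\le V(z)\le V_0(z)+\ell.$$
By convexity, $\sum_ka_kr_k=V_0(\bar z)\le\ell$.

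*Step 2: distances from the mean to the constraints.* The polyhedron $\mathcal P=\{g:V_0(x+Ag)\le2\ell\}$ has $\mu$-measure at least $1/2$. Its Gaussian measure is therefore at least $e^{-2\ell}$.

Let $\sigma=1+1/\log(p+1)$, $\omega=1-1/\sigma$ and $w=-(\sigma-1)\bar g$. Then
$$x-\omega\bar z+Ag=\sigma^{-1}\{x+A(w+\sigma g)\}.$$
If $\mathrm{dist}(w+\sigma g,\mathcal P)\le1/n$, the value of $V$ at this point is at most $3\ell+2K\le5\ell$. Lemma 4, with $2\ell$ in place of $\ell$, yields
$$-\log u(x-\omega\bar z)\le C\ell L\log(\ell n).$$

By (F3), $\log u$ is concave. Since $u\le1$, we have $\log u(x-\omega\bar z)\le-\omega\,\bar z\cdot\nabla\log u(x)$. Moreover, (1) gives
$$\bar z\cdot\nabla\log u(x)=\sum_{k=0}^p(|a|\bar\pi_k-a_k)r_k.$$
As $1/\omega\le2L$, we conclude that $\sum_k(a_k+|a|\bar\pi_k)r_k\le CM$.

Let $d_k=\mathbb E_\mu|Z_k-\bar z_k|=2\mathbb E_\mu(Z_k-\bar z_k)_+$. Since $Z_k-\bar z_k\le V_0(Z)+r_k$, we have $d_k\le2(\ell+r_k)$. Hence
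$$\sum_{k=1}^p(a_k+|a|\bar\pi_k)d_k\le CM.\tag{10}$$

*Step 3: the vectors $\theta_k$.* Direct differentiation and integration by parts under $\mu$ give
$$\begin{gathered}H=\mathbb E_\mu\nabla^2V-\mathrm{Cov}_\mu(\nabla V),\\ \Gamma H=\mathrm{Cov}_\mu(Z,\nabla V),\qquad AHA=I-\mathrm{Cov}_\mu(g).\end{gathered}\tag{11}$$
Here $\partial_kV=|a|\pi_k-a_k$, and $H\succeq0$ by log-concavity. In particular, $0\preceq\mathrm{Cov}_\mu(g)\preceq I$.

The second identity in (11) gives $|H\Gamma e_k|_1\le Kd_k$. The third identity and (F3) give
$$(\theta_k^\top\Gamma\theta_k)^{1/2}=|\mathrm{Cov}_\mu(g)Ae_k|_2\le\mathrm{Var}_\mu(Z_k)^{1/2}\le Cd_k.$$
Thus $\|\theta_k\|_\Gamma\le C(1+Kd_k)$. Since $u_{a+e_k}^\Gamma(x)=\bar\pi_ku(x)$, (10) bounds the sum over $k$ in (9) by $CKMu(x)$.

*Step 4: the Gaussian term.* By (11) and Step 2,
$$\mathrm{tr}(AHA)=|a|\sum_{k=1}^p\mathbb E_\mu\{\pi_k(Z)(Z_k-\bar z_k)\}\le K\ell+|a|\sum_k\bar\pi_kr_k\le CM.$$
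Also $y^\top Hy\le\mathbb E_\mu(y^\top\nabla^2V\,y)\le K|y|_\infty^2$ and $AHA\preceq I$. These two inequalities imply $\|Hy\|_\Gamma\le\sqrt K\,|H^{1/2}y|_2$.

Write $G_1=\sqrt\tau Ag_1$. The function $g_1\mapsto|H^{1/2}Ag_1|_2$ is $1$-Lipschitz, with Gaussian mean at most $C\sqrt M$. Tilting $g_1$ by $u_a^{(1-\tau)\Gamma}(x+G_1)/u(x)\le e^\ell$ raises this mean by at most $\sqrt{2\ell}$, by (F4). The last term on the left of (9) is therefore at most $C(KM/\tau)^{1/2}u(x)\le CKMu(x)$.

The unweighted bound follows from $d_k\le n$ and $\mathrm{tr}(AHA)\le p$. $\square$

### 4.5. Proof of Lemma 2

Put $K=r+2$ and $\ell=C_2KL$, where $C_2$ is a large constant. Let $\Lambda=CKM$ and $U=CK^2pn$, with $C$ large enough to cover the bounds in Lemma 5 multiplied by $\sqrt2$.

We prove the following claim by induction on $j=0,\dots,r$. Let $|a|\le K-j$ and $\frac12+\frac j{2K}\le c\le1$. Let $T$ be a $j$-linear form with $|T(\theta_1,\dots,\theta_j)|\le\prod_i\|\theta_i\|_\Gamma$. Then, for all $x$,
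$$|\langle T,\nabla^ju_a^{c\Gamma}(x)\rangle|\le\Lambda^j\{u_a^{c\Gamma}(x)+(2U)^je^{-\ell}\}.\tag{12}$$

The case $j=0$ is immediate. For the induction step, apply Lemma 5 at $x$ with covariance $c\Gamma$ and $\tau=1/(2Kc)$. Note that $\|\cdot\|_\Gamma\le\sqrt2\|\cdot\|_{c\Gamma}$.

Differentiate (8) a further $j-1$ times in $y$, and set $y=x$. This expresses $\nabla^ju_a^{c\Gamma}(x)$ as a mixture of tensors $\theta\otimes\nabla^{j-1}u_{a'}^{c'\Gamma}(x')$, with $|a'|\le|a|+1$ and $c-1/(2K)\le c'\le c$. Apply the induction hypothesis to each form $T(\theta,\cdot)$, and use both bounds of Lemma 5. The left side of (12) is then at most
$$\Lambda^{j-1}\{\Lambda u_a^{c\Gamma}(x)+Ue^{-\ell}+U(2U)^{j-1}e^{-\ell}\},$$
which proves the claim.

Since $K\le N+2$ and $L\le n$, we have $\Lambda\le Cr^2L^3N$. For $C_2$ large enough, we also have $(2U)^re^{-\ell}\le(pn)^{-2}$.

Finally, let $T$ be the symmetric $r$-linear form whose diagonal is $Q$. By polarization, its norm with respect to $\|\cdot\|_\Gamma$ is at most $r^r/r!\le e^r$. Applying (12) to $e^{-r}T$, with $j=r$ and $c=1$, proves Lemma 2. $\square$
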